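# Einstein's 1927 gedanken experiment: the least time a spatially spread photon needs to collapse, and how to test it.

Claude

*Autonomous unpublished manuscript*

If the quantum state is complete and its collapse travels at a finite speed $v$, the detectors in Einstein's 1927 example can avoid firing together only by firing late. A delay of this kind was recently estimated from a postulated measure of the photon's spread. Here I derive it. In every such model, the mean delays of two detectors a distance $d$ apart add up to at least $Fd/v$, where $F$ is an explicit function of the measured visibility and anticorrelation. The inequality allows for losses, multiphoton emission and collapse in flight, and $F$ is optimal. For an ideal photon I find the exact minimum delay for all linear and all centrally symmetric patterns, and for every pattern at low efficiency. For a mixed one-photon state on a line, the least mean square delay is the quantum Fisher information of position divided by $4v^2$. In the proposed grating setup, timing the two lateral peaks doubles the testable delay.

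At the 1927 Solvay conference, Einstein asked how a wave diffracted over a whole screen manages to act at only one point of it [1]. If the wavefunction is all there is, and distant points cannot influence each other, these points should respond independently and sometimes fire together. Quantum Mechanics (QM) says they never do. Modern versions of the argument are found in [2,3]. It leaves a third possibility besides hidden variables and instantaneous action: the detectors may wait until they have had time to agree. A.Kent has studied this possibility for Bell's experiments, as the collapse-locality loophole [4].

Single photon anticorrelation was observed by Grangier, Roger and Aspect [5], and later with space-like separated detectors [6]. It has been used to bound the speed of the collapse [7]. Steering with a split photon has also been demonstrated [8]. Recently, A.Hnilo proposed performing Einstein's example with a transmission grating, and looking for a delay in the detections [9]. Motivated by Hellwig and Kraus' covariant reduction [10], he postulated the value

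$$T_{delay}=\frac1c\sum_i p_i\,|x_i-\bar x| \qquad (1)$$

where $p_i$ is the fraction of the intensity at $x_i$ and $\bar x$ is the center of mass of the pattern. This gives about 4 ns for his setup. Agüero *et al.* have since timed the detections in a two-photon Bell's experiment against classical trigger pulses, with stations up to $L=24$ m apart [11]. They looked for shifts of about $L/c$ and $L/2c$, found neither, and bounded the collapse time in their setup by 8.5 ns. Lower bounds on the duration of a measurement within standard QM, which is a different question, are discussed in [12].

For a single spread photon, three difficulties remain. Eq.1 is not derived, so it is not known which theories a null result would exclude. The delay may be random, and different at each detector. Finally, the photon might choose its direction at the grating just as it might at a beam splitter, and then no delay would be needed.

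In this paper I solve these three difficulties. I prove an inequality between measurable quantities that holds for every collapse of finite speed in which the quantum state is complete, and I construct models that reach it. No experiment is reported.

Consider $n$ beams ending on detectors at rest at points $x_1,\dots,x_n$, and let $d_{ij}=|x_i-x_j|$. (If $v>c$, the frame is the one in which $v$ is defined.) Each trial is announced by a herald. The paths are equalized, and $t=0$ is an instant just before the light reaches the detectors. Let $T_i\ge0$ be the time of the first click of detector $i$, with $T_i=\infty$ if there is none. The counting gate is assumed long enough to contain all the clicks caused by the light. From this *direct* arrangement one obtains the click probabilities $P_i>0$, the double click probabilities $C_{ij}$, and the mean value $\tau_i$ of $T_i$ over the trials in which $i$ fires. The pattern and its mean delay are $p_i=P_i/\sum_jP_j$ and $\langle T\rangle=\sum_ip_i\tau_i$.

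In other trials, beams $i$ and $j$ are not absorbed at $x_i$ and $x_j$. They are led to a balanced beam splitter, whose outputs click with probabilities $P^+_{ij}$ and $P^-_{ij}$. I call this the *interference* arrangement. Define

$$\alpha_{ij}=\frac{C_{ij}}{P_iP_j},\qquad V_{ij}=\frac{|P^+_{ij}-P^-_{ij}|}{2\sqrt{P_iP_j}} \qquad (2)$$

The first is the anticorrelation parameter of [5]. The second, for weak and balanced beams at the best phase, is the fringe visibility.

Each detector is described in the usual way: a loss, then an ideal device that fires if at least one photon is left, plus independent dark counts. The two detectors after the beam splitter are alike. Each beam is seen with the same overall efficiency in both arrangements, attenuators being added if necessary. Nothing is subtracted from the counts.

I call *causal collapse model* any theory with the following two properties.

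*(A) Completeness.* The situation at $t=0$ is specified by a variable $\lambda$, whose distribution is the same in both arrangements. To each $\lambda$ corresponds a quantum state $\rho_\lambda$ of the light, and these states average to the prepared one. Given $\lambda$, the click probabilities follow Born's rule for $\rho_\lambda$.

*(B) Local chance and finite speed.* Given $\lambda$, chance enters through random variables attached to regions of space-time with $t\ge0$, and those of disjoint regions are independent. What detector $i$ has recorded up to time $t$ is a function of $\lambda$ and of the variables in its backward cone, $\{(x,t'):0\le t'\le t,\ |x-x_i|\le v(t-t')\}$.

The state $\rho_\lambda$ is arbitrary. It may contain several photons, and it may have collapsed, fully or partially, at the grating or in flight. No particular dynamics is assumed. What (A) excludes is a pilot wave, in which a beam that is certain not to fire its detector can still interfere.

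**Theorem 1.** *In every causal collapse model, and for every pair of detectors,*

$$\tau_i+\tau_j\ \ge\ \frac{d_{ij}}{v}\,F(V_{ij},\alpha_{ij}) \qquad (3)$$

*where $F=0$ if $V\le\sqrt\alpha$, and otherwise*

$$F(V,\alpha)=1-\sqrt\alpha-\sqrt{(1-V)(1+V-2\sqrt\alpha)} \qquad (4)$$

*For every $V$ and $\alpha$ with $\sqrt\alpha\le V\le1$, there are models that approach these values and equality in eq.3.*

An ideal photon has $V=1$ and $\alpha=0$, hence $F=1$. Coherent light ($\alpha=1$) needs no delay, and neither does a photon that has chosen its direction at the grating ($V=0$). The threshold $V>\sqrt\alpha$ is familiar as the weak light form of the entanglement criterion in [13]. Eq.3 says how much time is required beyond that threshold.

*Proof.* Fix the pair and write $D=d_{ij}/v$. For a given $\lambda$, let $a$ and $b$ be the two click probabilities and $k$ the probability of a double click. Let $t_a$ and $t_b$ be the mean delays given a click, and let $g$ be half the absolute difference between the two output probabilities in the interference arrangement.

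The first step is to show that, if $ab>0$, there is a number $u\in[0,1]$ such that

$$k\ge u\,ab,\qquad t_a+t_b\ge(1-u)D \qquad (5)$$

If $t+t'<D$, the backward cones of $(x_i,t)$ and $(x_j,t')$ are disjoint. By (B), the joint distribution of $(T_i,T_j)$ then coincides with the product of its marginals on the rectangle $[0,t]\times[0,t']$. The triangle $T_i+T_j<D$ is a countable union of such rectangles, so the two distributions coincide on it too.

Now draw two delays *independently*, one from the distribution of each detector's clicks, and let $u$ be the probability that their sum is smaller than $D$. By the above, $\mathrm{Prob}(T_i+T_j<D\,|\,\lambda)=u\,ab$. This event is a double click, which gives the first inequality. The sum of the independent delays has mean $t_a+t_b$, and it is at least $D$ with probability $1-u$, which gives the second. If $ab=0$, set $u=0$.

The second step is to show that, for any state of the light,

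$$g\le\sqrt{ab} \qquad (6)$$

Dark counts increase $a$ and $b$ and decrease $g$, so they can be ignored. Equal losses at the outputs commute with the beam splitter, so all losses can be applied to the state beforehand. The detectors are then ideal. Let $\Delta$ be the difference between the projectors for a click at the two outputs, so that $\|\Delta\|\le1$ and $2g=|\langle\Delta\rangle|$. All the projectors involved commute with the total photon number $N$ of the two beams. By the Cauchy-Schwarz inequality, it suffices to prove eq.6 for a pure state with definite $N$. The case $N=0$ is trivial.

A phase shift of $\pi$ in beam $j$ exchanges the outputs. Therefore $\Delta$ only connects states in which that beam has photon numbers of opposite parity. If $o$ is the probability of odd parity, it follows that $g\le\sqrt{o(1-o)}$. For odd $N$, exactly one beam holds an odd number of photons, and its detector fires. Hence $o\le b$ and $1-o\le a$. For even $N\ge2$, odd parity in one beam implies odd parity in both, so $o\le k$. Some detector always fires, so $k=a+b-1\le ab$. In both cases $o(1-o)\le ab$, which proves eq.6. (Related reductions of click detectors to qubits are used in cryptography [14].)

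The third step is to average over $\lambda$, which I denote by $\mathrm E$. Put $A=a/P_i$, $B=b/P_j$, $y=\sqrt{AB}$ and $s=\sqrt\alpha$. Then $\mathrm EA=\mathrm EB=1$, and eqs.5 and 6 give

$$\tau_i+\tau_j=\mathrm E[At_a+Bt_b]\ge D\,\mathrm E[(1-u)\min(A,B)] \qquad (7)$$

$$V\le\mathrm E\,y\le1,\qquad \mathrm E[uy]\le\sqrt{\mathrm E[uAB]}\le s \qquad (8)$$

For any $\xi\ge0$ let $h=(\cosh\xi-1)/2$, so that $2\sqrt{h(1+h)}=\sinh\xi\ge2h$. The inequality between arithmetic and geometric means gives

$$\min(A,B)+h(A+B)\ge y\sinh\xi,\qquad h(A+B)\ge2hy$$

Multiply the first by $1-u$ and the second by $u$, and add:

$$(1-u)\min(A,B)+h(A+B)\ \ge\ y\sinh\xi-(\sinh\xi-2h)\,uy$$

Averaging, and using eqs.7 and 8,

$$(\tau_i+\tau_j)/D\ \ge\ (V-s)\sinh\xi-(1-s)(\cosh\xi-1) \qquad (9)$$

For $V>s$ choose $\tanh\xi=(V-s)/(1-s)$, or let $\xi\to\infty$ if $V=1$. The right side becomes $1-s-\sqrt{(1-s)^2-(V-s)^2}$, which is eq.4.

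It remains to approach equality. Take two ideal detectors, $0\le s\le1$, $0\le q\le1/2$, and a small $\varepsilon$. With probability $2\varepsilon(1-s)$ the light is one photon, in the state $\sqrt q\,|1,0\rangle+\sqrt{1-q}\,|0,1\rangle$ or in its mirror image, both equally likely. The outcome is drawn at $t=0$ at the detector with the larger weight. This detector either fires at once, or sends a message that makes the other fire at $t=D$. In the remaining trials the beams are equal coherent states, and each detector fires at once and independently, with probability $\varepsilon s$. Here and in the models below, the interference arrangement brings both beams to one place and is described by ordinary QM. As $\varepsilon\to0$ one has $P_i/\varepsilon\to1$, and

$$\alpha\to s^2,\qquad V\to s+2(1-s)\sqrt{q(1-q)},\qquad \tau_1+\tau_2\to2(1-s)\,qD$$

Inserting these $\alpha$ and $V$ in eq.4 gives precisely $F=2(1-s)q$. As $q$ varies, $V$ covers the interval $[s,1]$. ∎

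Consider now the whole pattern. Eq.3 indicates what should replace the spread in eq.1. Draw a ball of radius $r_i$ around each detector, and require every two balls to meet. I define the *causal spread* as their least mean radius:

$$S=\min\Big\{\sum_ip_ir_i\ :\ r_i\ge0,\ \ r_i+r_j\ge d_{ij}\ \text{ for all } i\ne j\Big\} \qquad (10)$$

If $F_0>0$ is the smallest value of $F$ among the pairs, the radii $r_i=v\tau_i/F_0$ are admissible by Theorem 1. Therefore, for any light and any geometry,

$$\langle T\rangle\ \ge\ F_0\,S/v \qquad (11)$$

For an ideal photon, this bound is the collapse time itself in the following sense.

**Theorem 2.** *Let a single photon be in a pure state of the $n$ beams, with losses but no dark counts. Let $T_{min}$ be the infimum of $\langle T\rangle$ over all causal collapse models that reproduce its click probabilities in both arrangements.*

*(i) At any efficiency, $T_{min}=S/v=\sum_ip_i|x_i-z|/v$ in each of these cases: the detectors lie on a line, and $z$ is a median of the pattern; the pattern is symmetric under inversion through $z$; or a detector at $z$ receives at least half of the clicks.*

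*(ii) For every pattern, $T_{min}=S/v$ if all $P_i\le2^{1-n}$.*

*(iii) For every pattern and efficiency, $S/v\le T_{min}\le\kappa S/v$, where $\kappa=2/\sqrt3$ for coplanar detectors and $\kappa=\sqrt{3/2}$ in general.*

*Proof.* With suitable phases all $V_{ij}=1$, and all $\alpha_{ij}=0$. Hence $T_{min}\ge S/v$ by eq.11.

For the upper bounds, consider first a model with a *single center* $z$ and no collapse in flight. At $t=0$ a label is drawn at $z$. It is $i$ with probability $P_i$, and blank otherwise. The label is broadcast at speed $v$, and detector $i$ fires on receiving its own label. This model satisfies (A) and (B), never gives a double click, and has $\tau_i=|x_i-z|/v$.

To prove (i), it suffices to show that any admissible radii satisfy $\sum p_ir_i\ge\sum p_i|x_i-z|$. On a line, intervals that meet in pairs have a common point $z'$, namely the largest of their left ends. Then $r_i\ge|x_i-z'|$, and the sum $\sum p_i|x_i-z'|$ is smallest at a median. In a symmetric pattern, each detector $i$ has an opposite one $i'$ of equal weight, and $r_i+r_{i'}\ge2|x_i-z|$. Summing over the pairs gives the claim. If $p_1\ge1/2$, then $\sum p_ir_i\ge\sum_{i>1}p_i(r_i+r_1)\ge\sum_{i>1}p_id_{1i}$.

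For (ii), take optimal radii in eq.10. For each pair, choose a point common to the two balls, and toss there at $t=0$ a fair coin that selects one of the two detectors. By the time $r_i/v$, detector $i$ knows the results of its $n-1$ coins. If all of them selected it, it fires at that time with probability $2^{n-1}P_i$. Its click probability is then $P_i$. Two detectors never fire together, because their common coin selected only one of them. The mean delay is $S/v$.

For (iii), I show that the optimal balls have a common point after being enlarged by the factor $\kappa$. A single center at that point then gives the bound. This is a classical argument of Jung's type [15,16], included for completeness. If some $r_i=0$, take $z=x_i$. Otherwise, choose $z$ to minimize $K=\max_i|x_i-z|/r_i$. The point $z$ lies in the convex hull of the $x_i$ that attain the maximum, or else a small displacement would reduce $K$. By Carathéodory's theorem, $z=\sum\beta_ix_i$ is a convex combination of $M$ of them, with $M\le3$ in a plane and $M\le4$ in space. We may suppose $M\ge2$, since $M=1$ means $K=0$. Put $R=\sum\beta_ir_i^2$ and $m=\sum\beta_ir_i$. Then

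$$2K^2R=\sum_{i\ne j}\beta_i\beta_jd_{ij}^2\le\sum_{i\ne j}\beta_i\beta_j(r_i+r_j)^2=2R+2m^2-4\sum_i\beta_i^2r_i^2$$

Since $\sum\beta_i^2r_i^2\ge m^2/M$ and $m^2\le R$, it follows that $K^2\le2-2/M$. ∎

Thus, with $v=c$, eq.1 is exactly right for symmetric patterns, provided it is read as the least possible *average over all the detectors*. It is not right in general. For two peaks with weights $q<1/2$ and $1-q$ at a distance $L$, eq.1 gives $2q(1-q)L/c$, while the true minimum is $qL/c$. Outside cases (i) and (ii) I have not determined $T_{min}$ exactly, but (iii) fixes it within 16% for a plane pattern.

An exact result also holds for a partially coherent photon. Let $\rho$ be a one-photon density matrix in the basis $|i\rangle$ of the beams, with eigenvalues $\mu_l$ and eigenvectors $|\phi_l\rangle$. Let $X=\sum_iX_i|i\rangle\langle i|$, where $X_i$ is the coordinate of detector $i$ along any chosen axis. The quantum Fisher information is

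$$Q(\rho)=2\sum_{\mu_l+\mu_{l'}>0}\frac{(\mu_l-\mu_{l'})^2}{\mu_l+\mu_{l'}}\,|\langle\phi_l|X|\phi_{l'}\rangle|^2 \qquad (12)$$

I use the following theorem, conjectured by Tóth and Petz [17] and proved by Yu [18]: $Q(\rho)/4$ is the minimum of the average variance of $X$ over all decompositions of $\rho$ into pure states. In particular, $Q$ is convex, and $Q/4$ never exceeds the variance.

**Theorem 3.** *Let the light be a mixture of the vacuum and the one-photon state $\rho$, detected with equal efficiencies and no dark counts. In every causal collapse model, the mean square delay of the clicks obeys*

$$\langle T^2\rangle\ \ge\ Q(\rho)/4v^2 \qquad (13)$$

*If the detectors lie on the chosen axis, some model attains equality, whatever the efficiency.*

*Proof.* There are no double clicks, so $k=0$ for almost every $\lambda$. Fix such a $\lambda$, and let $t_i$ be the mean delay of each detector that can fire. Eq.5 holds with $u=0$, so $vt_i+vt_j\ge|X_i-X_j|$. The intervals with centers $X_i$ and half-widths $vt_i$ then have a common point $z$. The mean square delay of detector $i$ is at least $t_i^2\ge(X_i-z)^2/v^2$.

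Let $\sigma_\lambda$ be the normalized one-photon part of $\rho_\lambda$, and $w_\lambda$ its weight relative to the average weight. Then $\mathrm Ew_\lambda=1$ and $\mathrm E[w_\lambda\sigma_\lambda]=\rho$. As $\sum_i\langle i|\sigma_\lambda|i\rangle(X_i-z)^2$ is at least the variance of $X$ in $\sigma_\lambda$,

$$v^2\langle T^2\rangle\ \ge\ \mathrm E[w_\lambda\mathrm{Var}_{\sigma_\lambda}X]\ \ge\ \mathrm E[w_\lambda Q(\sigma_\lambda)]/4\ \ge\ Q(\rho)/4$$

Conversely, let $\lambda$ select either the vacuum or a member of an optimal decomposition of $\rho$. Use the single center model, with the center at the mean position of the selected state. Then $v^2\langle T^2\rangle$ is the average variance, which is $Q(\rho)/4$. ∎

For a pure state on a line, the least r.m.s. delay is therefore the standard deviation of the pattern divided by $v$. For an incoherent mixture of positions it is zero, however wide the pattern is. What takes time to collapse is the coherent part of the spread.

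Let us see the numbers for the grating of [9], with $v=c$. It has 800 lines/mm and is used at 800 nm, so the lateral orders leave at $\sin\theta=0.64$. The three peaks have weights 0.224, 0.552 and 0.224. To equalize the paths, place the detectors on an arc of radius 4 m centered on the grating. The central detector is then 2.72 m from each lateral one, and these are 5.12 m from each other. The central peak holds more than half of the clicks, so Theorem 2(i) gives

$$T_{min}=0.448\times2.72\ \mathrm m/c\approx4.1\ \mathrm{ns} \qquad (14)$$

This agrees with the estimate in [9]. Yet, the model that attains it has *no delay at the central detector*, and 9.1 ns at the lateral ones. The procedure in [9] times the central detector only, so its null result would not exclude causal collapse. The same is true of timing any single detector, for the center $z$ can be placed on it. Moreover, a common delay of 4 ns at all three detectors is too short for any causal collapse model. Eq.3, applied to the lateral pair, requires

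$$(\tau_++\tau_-)/2\ \ge\ 8.5\ \mathrm{ns}\times F(V,\alpha) \qquad (15)$$

For an ideal photon this is twice the value in eq.14, with the same grating. For $V=0.99$ and $\alpha=10^{-3}$ one has $F=0.83$, and the bound is 7.1 ns. For $V=0.95$ and $\alpha=10^{-2}$ one has $F=0.60$, and the bound is 5.2 ns. No minimum efficiency is required.

The test consists of two measurements. First, time stamp both lateral detectors and the herald, to obtain $\tau_\pm$ and $\alpha$. Double clicks must be counted over the whole gate, not only within a narrow coincidence window. Then recombine the two lateral beams to obtain $V$. Choosing between the arrangements at random and at the last moment would support the assumption that $\lambda$ does not depend on this choice.

Note that $\tau_\pm$ run from the arrival of the light to the record, and include the detectors' response time. Subtracting a reference run without the grating adds an assumption, because a collapse could take place within a fixed response time. This assumption is avoided by carrying the two orders in fibers to more distant stations. At the 24 m of [11], the two examples above give bounds of 33 ns and 24 ns, well above the 8.5 ns reported there. The test does take the time stamps to mark definite outcomes. If outcomes only become definite later, as considered in [4], eq.3 states how late this must be.

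In summary: in any theory where the quantum state is complete and chance and influences are local, a coherent and anticorrelated photon must be detected late. The delay obeys the optimal inequality in eq.3, and its least value is given by the causal spread or, in mean square, by the quantum Fisher information. Standard QM predicts no dependence of the delay on the distance between the detectors, and hence a violation when they are far enough apart. A violation would exclude at once all causal collapse models with $v<d_{ij}F/(\tau_i+\tau_j)$, including those in which the photon chooses its way at the grating. It would not exclude a pilot wave, nor Hellwig and Kraus' original prescription, which reduces the state along the backward light cone and keeps the standard predictions. It would close the option of waiting, and leave Einstein's two alternatives: the wavefunction must be supplemented, or its collapse is not a local process of that speed.
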